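\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theoremain}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\tw}{\mathcal{B}}
\newcommand{\twc}{\mathcal{T}}
\newcommand{\toral}{\mathcal{R}^{Z}_{\mathbb{T}^d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\ex}{\tilde{\chi}^{+}}

\title{An elementary proof of the nondegeneracy of the twisted cocycle for interval exchange transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
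\maketitle

\begin{abstract}
We give a short proof of the theorem of Rajabzadeh and Safaee that the twisted (spectral) cocycle of interval exchange transformations has positive top Lyapunov exponent in genus greater than one. A zero exponent would produce almost invariant measures, and a computation with rotations of the plane shows that these cannot exist. No Teichm\"uller dynamics or Hodge theory is used. The proof gives positivity almost everywhere, and it also applies to Lebesgue measure on the full torus in genus one when there are at least three intervals.
\end{abstract}

\tableofcontents

\section{Introduction}

An interval exchange transformation (IET) cuts an interval into $d$ pieces and translates them into a different order. Such maps are Poincar\'e maps of straight-line flows on translation surfaces. Much of their ergodic theory is read from linear cocycles over a renormalization. For instance, Birkhoff sums over a typical IET are governed by the Zorich cocycle \cite{Zor96}, whose Lyapunov spectrum was analyzed by Forni \cite{For02} and by Avila and Viana \cite{AV07}. The same role is played for exponential Birkhoff sums by the twisted, or spectral, cocycle of Bufetov and Solomyak \cite{BS20}. Forni \cite{For22} introduced a version over the Teichm\"uller flow.

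To state the result, fix a Rauzy class $\RR$ of irreducible permutations of $d$ letters, and let $g$ be its genus. Let $\Delta$ be the simplex of length vectors and put $\Delta_\pi=\Delta\times\{\pi\}$. We write $\mathcal R_Z$ for the Zorich renormalization of $\Delta\times\RR$, $\mu_Z$ for its absolutely continuous invariant probability measure, and $B^Z$ for the Zorich cocycle. The twisted cocycle $\tw^Z$ takes values in $GL(d,\C)$ and is defined over the skew product
\begin{equation}
\toral(\lambda,\pi,\zeta)=\big(\mathcal R_Z(\lambda,\pi),B^Z(\lambda,\pi)\zeta\big),\qquad \zeta\in\T^d=\R^d/\mathbb Z^d .
\end{equation}
This map preserves the Haar measure $m_{\T^d}$ of the fibers. It also preserves a family of $2g$-dimensional subtori $\T^{2g}_\pi$, with their Haar measures. We give a new proof of the following theorem of Rajabzadeh and Safaee \cite{RS23}.

\begin{theoremain}
Suppose that $g>1$, and let $\mu$ be either $\mu_Z\times m_{\T^d}$ or $\sum_{\pi\in\RR}\mu_Z|_{\Delta_\pi}\times m_{\T^{2g}_\pi}$. Then the top Lyapunov exponent $\ex$ of the twisted cocycle is positive $\mu$-almost everywhere. In particular, $\int\ex\,d\mu>0$.
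\end{theoremain}

The only earlier proof known to us is the original one. It approximates $\mu$ by measures supported on rational twist parameters and untwists the cocycle on cyclic covers of growing genus. It then applies the Eskin--Kontsevich--Zorich formula \cite{EKZ14}, the orbit closure theorem of Eskin, Mirzakhani and Mohammadi \cite{EMM15}, and the genericity theorem of Chaika and Eskin \cite{CE15}. Our proof uses none of these. It needs only the classical properties of the renormalization listed in Theorem \ref{thm:classical}, together with textbook ergodic theory and Pinsker's inequality. The method of \cite{RS23} also gives an explicit lower bound for the exponent, which we do not recover.

Our strategy is Furstenberg's \cite{Fur63}: a zero exponent forces an invariant object, which is then excluded by algebra. This strategy grew into the invariance principle \cite{Led86,BGV03,AV10}. We prove the variant we need directly, using entropy increments in the manner of Kaimanovich and Vershik \cite{KV83}; see also \cite{GK22}. The algebraic step is closest to the work of Ghazouani \cite{Gha14}, who computed how separating Dehn twists act by transvections on representations of a surface group in $\mathrm{Aff}(\C)$. The twist we use is suggested by the interpretation of Rauzy loops as Dehn twists \cite{AMY18} and by the chain relation in a one-holed torus \cite{FM12}. We verify its properties by hand and use no result of the works cited in this paragraph.

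Section \ref{sec:prelim} fixes notation. Section \ref{sec:twisted} defines the twisted cocycle and shows that, if $\ex$ vanishes on a set of positive measure, then there are probability measures on the space of pairs $(\zeta,f)\in\T^d\times\C^d$ that are almost invariant under every Rauzy move. In Section \ref{sec:rotations} we read $(\zeta,f)$ as a $d$-tuple of rotations of the plane. A certain product of Rauzy moves and their inverses adds $1$ to a ratio of differences of centers of rotation, so almost invariant measures must give most of their mass to configurations in which this ratio is large. In Section \ref{sec:proof} we exhibit $d-1$ such ratios that cannot all be large at once, which proves the Main Theorem. Section \ref{sec:application} records what the proof gives in genus one.

\section{Preliminaries}\label{sec:prelim}

\subsection{Exponents and entropy}

Let $A$ be a $GL(d,\C)$-valued cocycle over a probability-preserving map, with $|\det A|=1$ and $\log\|A\|$ integrable, and let $A_n$ be its $n$-th iterate. By Kingman's subadditive ergodic theorem, $\frac1n\log\|A_n\|$ converges almost everywhere and in $L^1$ to a nonnegative invariant function, the top Lyapunov exponent.

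We will use Pinsker's inequality: any two probability densities $p,p'$ on a measure space satisfy
\begin{equation}\label{eq:pinsker}
\int p\log\frac{p}{p'}\ \ge\ \frac12\,\|p-p'\|_{L^1}^2 .
\end{equation}
For measures, $\|\cdot\|$ denotes the total variation norm, that is, the $L^1$ norm of the density. For two sequences of measures we write $\nu^N\sim\tilde\nu^N$ if $\|\nu^N-\tilde\nu^N\|\to0$ as $N\to\infty$. This equivalence relation is preserved by push-forward under any measurable map.

\subsection{Rauzy--Veech and Zorich renormalizations}

A permutation $\pi\in\RR$ is a pair of orderings of an alphabet $\mathcal A$ of $d$ letters, called the top and bottom rows. \emph{We always denote by $\alpha$ the last letter of the top row and by $\beta$ the last letter of the bottom row.} They are distinct, by irreducibility. Two arrows $e$ of the Rauzy diagram leave $\pi$.
\begin{itemize}
\item[i)] The \emph{top} arrow moves $\beta$, within the bottom row, to the place just after $\alpha$. Its \emph{loser} is $\beta$, and $B_e=I+E_{\beta\alpha}$.
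\item[ii)] The \emph{bottom} arrow moves $\alpha$, within the top row, to the place just after $\beta$. Its \emph{loser} is $\alpha$, and $B_e=I+E_{\alpha\beta}$.
\end{itemize}
Here $E_{\xi\eta}$ are the matrix units. For a path $\gamma=e_1\cdots e_k$ we put $B_\gamma=B_{e_k}\cdots B_{e_1}$.

Length vectors $\lambda$ are row vectors with positive entries. We write $|\lambda|$ for the sum of the entries and let $\lambda$ represent the point $\lambda/|\lambda|$ of $\Delta$. The pair $x=(\lambda,\pi)$ has \emph{top type} if $\lambda_\alpha>\lambda_\beta$ and \emph{bottom type} if $\lambda_\alpha<\lambda_\beta$; ties form a null set, which we ignore. The Rauzy renormalization is $\mathcal R_Rx=(\lambda B_e^{-1},\pi')$, where $e:\pi\to\pi'$ is the arrow with the type of $x$. Thus, if $\gamma$ is a path from $\pi$ to $\pi'$ and $\lambda$ is any length vector, the orbit of $(\lambda B_\gamma,\pi)$ follows $\gamma$ and arrives at $(\lambda,\pi')$.

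The Zorich renormalization $\mathcal R_Z$ iterates $\mathcal R_R$ until the type changes. We denote by $\gamma(x)$ the path followed by $x$ during this step, so that $B^Z(x)=B_{\gamma(x)}$.

The following facts go back to \cite{Rau79,Vee82,Zor96}; see also the survey \cite{Via06}.

\begin{thm}\label{thm:classical}
Every Rauzy class $\RR$ has the following properties.
\begin{itemize}
\item[(a)] The map $\mathcal R_Z$ preserves an ergodic probability measure $\mu_Z$ equivalent to Lebesgue measure, and $\log\|B^Z\|\in L^1(\mu_Z)$.
\item[(b)] For almost every $(\lambda,\pi)$, the set of points of $\Delta_\pi$ that follow the same first $n$ arrows has diameter tending to $0$ as $n\to\infty$.
\item[(c)] At every $\pi\in\RR$ there is a loop $\gamma$ such that all entries of $B_\gamma$ are positive.
\item[(d)] For some $\pi\in\RR$, the letter $\alpha$ is first in the bottom row.
\item[(e)] Veech's subspaces $H(\pi)\subset\R^d$ are rational, have dimension $2g$, contain vectors with positive entries, and satisfy $B_eH(\pi)=H(\pi')$ for every arrow $e:\pi\to\pi'$.
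\end{itemize}
\end{thm}

The torus $\T^{2g}_\pi$ is the image of $H(\pi)$ in $\T^d$.

\section{Toral and twisted cocycles}\label{sec:twisted}

For $\zeta\in\T^d$ and $\xi\in\mathcal A$, put $z_\xi=\exp(2\pi i\zeta_\xi)$.

\begin{definition}
The twisted matrix of an arrow $e$ is
\begin{equation}\label{eq:twisted}
\tw_e(\zeta)=
\begin{cases}
I+z_\beta E_{\beta\alpha} & \text{if $e$ is a top arrow},\\
I+E_{\alpha\beta}+(z_\beta-1)E_{\alpha\alpha} & \text{if $e$ is a bottom arrow}.
\end{cases}
\end{equation}
For $y=(\zeta,f)\in\T^d\times\C^d$ let $\Phi_e(y)=(B_e\zeta,\tw_e(\zeta)f)$. For a path $\gamma=e_1\cdots e_k$ let $\Phi_\gamma=\Phi_{e_k}\circ\cdots\circ\Phi_{e_1}$, and write $\Phi_\gamma(y)=(B_\gamma\zeta,\tw_\gamma(\zeta)f)$. The twisted Zorich cocycle is $\tw^Z(x,\zeta)=\tw_{\gamma(x)}(\zeta)$, and the associated skew product is
\[
\twc(x,y)=(\mathcal R_Zx,\Phi_{\gamma(x)}y).
\]
\end{definition}

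We have $|\det\tw_\gamma(\zeta)|=1$, and each entry of $\tw_\gamma(\zeta)$ is bounded in modulus by the corresponding entry of $B_\gamma$. Hence $\log\|\tw^Z\|$ is integrable for both measures of the Main Theorem, and $\ex=\lim\frac1n\log\|\tw^Z_n\|\ge0$ is well defined.

\subsection{Invariant measures}

We treat the two measures together. Let $\T_\pi$ stand either for $\T^d$ for all $\pi$, or for $\T^{2g}_\pi$ for all $\pi$. Let $m_\pi$ be its Haar probability measure, and set
\[
X=\bigsqcup_{\pi\in\RR}\Delta_\pi\times\T_\pi,\qquad \mu=\sum_{\pi\in\RR}\mu_Z|_{\Delta_\pi}\times m_\pi,\qquad Y_\pi=\T_\pi\times\C^d .
\]
We equip $Y_\pi$ with the measure $dy=dm_\pi\,df$, where $df$ is Lebesgue measure. Every arrow $e:\pi\to\pi'$ gives a measure-preserving bijection $\Phi_e:Y_\pi\to Y_{\pi'}$. Consequently $\twc$ preserves the infinite measure $M=\mu\times df$ on $X\times\C^d$.

In this subsection densities are taken with respect to $d\lambda\,dy$ on $X\times\C^d$ and $d\lambda\,dm_\pi$ on $X$. We extend them to all length vectors as homogeneous functions of degree $-d$ in $\lambda$. The map $\lambda\mapsto\lambda B_\gamma/|\lambda B_\gamma|$ of $\Delta$ has Jacobian $|\lambda B_\gamma|^{-d}$, so $\twc^n$ pushes a density $u$ forward to
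\begin{equation}\label{eq:transfer}
P^nu(\lambda,\pi,y)=\sum_\gamma u\big(\lambda B_\gamma,\pi_\gamma,\Phi_\gamma^{-1}y\big).
\end{equation}
Here $\gamma:\pi_\gamma\to\pi$ ranges over the paths made of $n$ maximal runs of arrows of equal type, the last run having type opposite to that of $(\lambda,\pi)$. For functions independent of $f$, the same formula gives the push-forward of densities on $X$ by $(\toral)^n$.

Call such a homogeneous function $u$, with values in $[0,\infty]$, \emph{monotone} if $u(\lambda',\pi,y)\le u(\lambda,\pi,y)$ whenever $\lambda\le\lambda'$ coordinatewise and $(\lambda,\pi)$, $(\lambda',\pi)$ have the same type. Monotonicity is preserved by sums and lower limits. It is also preserved by $P$, because $B_\gamma$ is nonnegative and the type of $(\lambda B_\gamma,\pi_\gamma)$ depends only on $\gamma$. By homogeneity, a monotone function satisfies
\begin{equation}\label{eq:harnack}
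K^{-d}\,u(\lambda,\pi,y)\le u(\lambda',\pi,y)\le K^{d}\,u(\lambda,\pi,y)
\end{equation}
whenever $K^{-1}\lambda\le\lambda'\le K\lambda$ and the two types agree.

\begin{lemma}\label{lem:monotone}
Every absolutely continuous $\toral$-invariant probability measure on $X$ has a monotone density.
\end{lemma}

\begin{proof}
Let $w$ be a density of the measure. Define $w_n$ by averaging $w$ in $\lambda$ over each subset of $\Delta_\pi$ on which the path of the first $n$ Zorich steps is constant. By Theorem \ref{thm:classical}(b) and the martingale convergence theorem, $w_n\to w$ in $L^1$. Since $Pw=w$ and $P$ does not increase the $L^1$ norm, also $P^nw_n\to w$ in $L^1$. In the sum \eqref{eq:transfer} for $P^nw_n$, each term is $|\lambda B_\gamma|^{-d}$ times a nonnegative function of $\zeta$, so $P^nw_n$ is monotone. The lower limit along an almost everywhere convergent subsequence is a monotone version of $w$.
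\end{proof}

In particular, $\mu$ has a monotone density $h(\lambda,\pi)$. It is positive and finite almost everywhere, hence everywhere by \eqref{eq:harnack}.

\subsection{Almost invariant measures}

\begin{prop}\label{prop:almost}
Suppose that $X_0=\{\ex=0\}$ has positive $\mu$-measure. Then there are absolutely continuous probability measures $\nu^N_\pi$ on $Y_\pi$, for $\pi\in\RR$ and $N\ge1$, such that
\begin{itemize}
\item[i)] the projection of $\nu^N_\pi$ to $\T_\pi$ does not depend on $N$;
\item[ii)] $(\Phi_e)_*\nu^N_\pi\sim\nu^N_{\pi'}$ for every arrow $e:\pi\to\pi'$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: entropy grows sublinearly.} The normalized restriction $\mu_0$ of $\mu$ to $X_0$ is invariant. Let $\sigma_0$ be the product of $\mu_0$ with normalized Lebesgue measure on the unit ball of $\C^d$, and write $\sigma_n=\twc^n_*\sigma_0=u_nM$. Since $M$ is invariant, $u_n\le\sup u_0<\infty$. So the entropy
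\[
H_n=-\int\log u_n\,d\sigma_n
\]
is well defined and bounded below. Choose $C$ so that $q(f)=C^{-1}(1+\|f\|)^{-2d-1}$ is a probability density on $\C^d$. Jensen's inequality gives $\int\log(q/u_n)\,d\sigma_n\le\log\int q\,dM=0$. Therefore
\begin{equation}
H_n\le-\int\log q\,d\sigma_n\le\log C+(2d+1)\int\log\big(1+\|\tw^Z_n\|\big)\,d\mu_0=o(n),
\end{equation}
where the last equality holds because $\frac1n\log\|\tw^Z_n\|\to0$ in $L^1(\mu_0)$.

On the other hand, $H_{n+1}=-\int\log(u_{n+1}\circ\twc)\,d\sigma_n$, and $u_{n+1}\circ\twc$ is a probability density with respect to $M$. By \eqref{eq:pinsker},
\begin{equation}
H_{n+1}-H_n=\int u_n\log\frac{u_n}{u_{n+1}\circ\twc}\,dM\ge\frac12\,\|u_n-u_{n+1}\circ\twc\|^2_{L^1(M)} .
\end{equation}
Put $\bar u_N=\frac1N\sum_{n=0}^{N-1}u_n$. Summing over $n$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:almost}
\|\bar u_N-\bar u_N\circ\twc\|_{L^1(M)}\le\Big(\frac{2(H_N-H_0)}{N}\Big)^{1/2}+\frac2N\longrightarrow0 .
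\end{equation}

\emph{Step 2: passing to the fibers.} For $x=(\lambda,\pi)$ let $\nu^N_x$ be the measure $\bar u_N(x,y)\,dy$ on $Y_\pi$. Each $\sigma_n$ projects to $\mu_0$. In turn $\mu_0$ projects to $\mu_Z$, since its projection is invariant and absolutely continuous and $\mu_Z$ is ergodic. Hence, for almost every $x$, the $\nu^N_x$ are probability measures whose projection to $\T_\pi$ does not depend on $N$.

The left side of \eqref{eq:almost} equals $\int\|(\Phi_{\gamma(x)})_*\nu^N_x-\nu^N_{\mathcal R_Zx}\|\,d\mu_Z(x)$. After passing to a subsequence in $N$, we may therefore assume that
\begin{equation}\label{eq:zorich-step}
(\Phi_{\gamma(x)})_*\nu^N_x\sim\nu^N_{\mathcal R_Zx}\qquad\text{for almost every }x.
\end{equation}
Let $e$ be the first arrow of $\gamma(x)$ and let $x'=\mathcal R_Rx$. We claim that $(\Phi_e)_*\nu^N_x\sim\nu^N_{x'}$ for almost every $x$. If $\gamma(x)=e$, this is \eqref{eq:zorich-step}. Otherwise $\gamma(x)=e\,\gamma(x')$ and $\mathcal R_Zx=\mathcal R_Zx'$, and the claim follows by applying \eqref{eq:zorich-step} to both $x$ and $x'$ and cancelling the bijection $\Phi_{\gamma(x')}$. By iteration, for every path $\gamma:\pi\to\pi'$,
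\begin{equation}\label{eq:path}
(\Phi_\gamma)_*\nu^N_{\lambda B_\gamma,\pi}\sim\nu^N_{\lambda,\pi'}\qquad\text{for almost every }\lambda .
\end{equation}

\emph{Step 3: removing the dependence on $\lambda$.} The Lebesgue density $hu_0$ of $\sigma_0$ is the density of $\mu_0$ times a function of $f$, so we may take it monotone by Lemma \ref{lem:monotone}. Then $\bar u_N=h^{-1}\cdot\frac1N\sum_{n<N}P^n(hu_0)$ is a quotient of two monotone functions. By \eqref{eq:harnack},
\begin{equation}\label{eq:equicont}
\|\nu^N_{\lambda,\pi}-\nu^N_{\lambda',\pi}\|\le K^{2d}-1
\end{equation}
for all $N$, whenever $K^{-1}\lambda\le\lambda'\le K\lambda$ and the two types agree.

Let $\gamma$ be a loop at $\pi$ whose matrix $B=B_\gamma$ is positive. Applying \eqref{eq:path} to the powers of $\gamma$, we get, for almost all $\lambda,\lambda'$ and all $k\ge1$,
\[
\limsup_{N\to\infty}\|\nu^N_{\lambda,\pi}-\nu^N_{\lambda',\pi}\|=\limsup_{N\to\infty}\|\nu^N_{\lambda B^k,\pi}-\nu^N_{\lambda'B^k,\pi}\| .
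\]
Both $(\lambda B^k,\pi)$ and $(\lambda'B^k,\pi)$ have the type of the first arrow of $\gamma$. By the Perron--Frobenius theorem, $\lambda B^k$ and $\lambda'B^k$ converge in $\Delta$ to the same positive vector. So \eqref{eq:equicont} shows that the right side tends to $0$ as $k\to\infty$. Thus $\nu^N_{\lambda,\pi}\sim\nu^N_{\lambda',\pi}$ for almost all $\lambda,\lambda'$.

Finally, choose a typical $\lambda_\pi$ for each $\pi$ and put $\nu^N_\pi=\nu^N_{\lambda_\pi,\pi}$. Property i) was shown in Step 2, and property ii) follows from \eqref{eq:path}.
\end{proof}

\section{A construction with rotations of the plane}\label{sec:rotations}

We identify $(\zeta,f)\in\T^d\times\C^d$ with the $d$-tuple of isometries of the plane
\[
G_\xi:\C\to\C,\qquad G_\xi(s)=z_\xi s+f_\xi\qquad(\xi\in\mathcal A).
\]
Products of isometries denote composition. Since $G_\beta G_\alpha(s)=z_\beta z_\alpha s+f_\beta+z_\beta f_\alpha$, formula \eqref{eq:twisted} says the following:
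\begin{equation}\label{eq:rule}
\text{$\Phi_e$ replaces the isometry of the loser by $G_\beta G_\alpha$ and leaves the others unchanged.}
\end{equation}
An isometry $G(s)=zs+v$ with $z\ne1$ is a rotation with center $c(G)=v/(1-z)$. A nontrivial character of a torus is different from $1$ almost everywhere. So Theorem \ref{thm:classical}(e) implies that the centers $c_\xi=c(G_\xi)$ are defined for almost every $\zeta\in\T_\pi$. For such $\zeta$, they are linear coordinates on the fiber $\C^d$.

\begin{lemma}\label{lem:twist}
Let $\pi\in\RR$ and suppose that $\dim\T_\pi\ge3$. There are
\begin{itemize}
\item[i)] a word $W$ in the $G_\xi^{\pm1}$ that is a nontrivial rotation for almost every $\zeta\in\T_\pi$, and
\item[ii)] a composition $D:Y_\pi\to Y_\pi$ of maps $\Phi_\gamma^{\pm1}$, with each $\gamma$ a loop at $\pi$,
\end{itemize}
such that the function
\begin{equation}\label{eq:psi}
\psi_\pi=\frac{c_\alpha-c(W)}{\bar z_\alpha(1-z_\alpha)(1-z_\beta)\,(c_\beta-c_\alpha)}
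\end{equation}
satisfies $\psi_\pi\circ D=\psi_\pi+1$ almost everywhere on $Y_\pi$.
\end{lemma}

\begin{proof}
Put $\delta_\xi=1$ if $\xi$ lies to the right of $\alpha$ in the bottom row, and $\delta_\xi=0$ otherwise. Put $\epsilon_\xi=1$ if $\xi$ lies to the right of $\beta$ in the top row, and $\epsilon_\xi=0$ otherwise. Thus $\delta_\beta=\epsilon_\alpha=1$ and $\delta_\alpha=\epsilon_\beta=0$.

Top arrows permute cyclically the letters with $\delta_\xi=1$. Following them until we return to $\pi$ gives a loop along which each of these letters loses exactly once. Bottom arrows give a second loop in the same way. By \eqref{eq:rule}, the maps of these two loops are
\[
T:G_\xi\mapsto G_\xi G_\alpha^{\delta_\xi},\qquad S:G_\xi\mapsto G_\beta^{\epsilon_\xi}G_\xi .
\]
For $\xi\ne\alpha,\beta$, both maps leave unchanged the word
\[
W_\xi=G_\alpha^{-\epsilon_\xi}\,G_\xi\,G_\beta^{-\delta_\xi}.
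\]
Its angle is $\zeta_\xi-\epsilon_\xi\zeta_\alpha-\delta_\xi\zeta_\beta$. If all these angles vanished identically on $\T_\pi$, a point of $\T_\pi$ would be determined by $(\zeta_\alpha,\zeta_\beta)$, contrary to $\dim\T_\pi\ge3$. Let $W$ be one of the $W_\xi$ whose angle does not vanish identically.

On the pair $(U,V)=(G_\alpha,G_\beta)$ the two maps act by $T(U,V)=(U,VU)$ and $S(U,V)=(VU,V)$. Hence $\Psi=T\circ S^{-1}$ acts by
\begin{align*}
\Psi(U,V)&=(V^{-1}U,\;U),\\
\Psi^2(U,V)&=(U^{-1}V^{-1}U,\;V^{-1}U),\\
\Psi^3(U,V)&=(QU^{-1}Q^{-1},\;QV^{-1}Q^{-1}),\qquad\text{where }Q=U^{-1}V .
\end{align*}
For the last pair, the word corresponding to $Q$ is $Q'=QUV^{-1}Q^{-1}$. Therefore $D=\Psi^6$ conjugates both $U$ and $V$ by
\[
Q'Q=U^{-1}VUV^{-1}.
\]
This commutator is a translation. Evaluating it at $c_\beta$, we find that it translates by
\[
t=\bar z_\alpha(1-z_\alpha)(1-z_\beta)(c_\beta-c_\alpha),
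\]
which is the denominator of \eqref{eq:psi} and is nonzero almost everywhere. So $D$ adds $t$ to both $c_\alpha$ and $c_\beta$, and leaves $z_\alpha$, $z_\beta$ and $W$ unchanged. It thus preserves the denominator of \eqref{eq:psi} and adds $t$ to the numerator.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Main Theorem]
Since $d\ge2g\ge4$, we have $\dim\T_\pi\ge3$ for both measures. Suppose that $\ex$ vanishes on a set of positive $\mu$-measure, and let $\nu^N_\pi$ be given by Proposition \ref{prop:almost}. We first show that, for every $\pi\in\RR$ and $R>0$,
\begin{equation}\label{eq:escape}
\nu^N_\pi\big(\{|\psi_\pi|\le R\}\big)\longrightarrow0\qquad\text{as }N\to\infty .
\end{equation}
Let $E=\{|\psi_\pi|\le R\}$ and fix an integer $\ell>2R$. By Lemma \ref{lem:twist}, the sets $D^{-k\ell}E$, $k\ge0$, are pairwise disjoint up to null sets. By Proposition \ref{prop:almost} we have $D_*\nu^N_\pi\sim\nu^N_\pi$, so $\nu^N_\pi(D^{-k\ell}E)-\nu^N_\pi(E)\to0$ for each $k$. Summing over $0\le k<n$ gives $\limsup_N\nu^N_\pi(E)\le1/n$ for every $n$, which proves \eqref{eq:escape}.

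By Theorem \ref{thm:classical}(d), we can choose $\pi_0\in\RR$ in which $\alpha$ is first in the bottom row. For $0\le j\le d-2$, let $\gamma_j:\pi_0\to\pi_j$ be the path consisting of $j$ top arrows. The last letters of $\pi_j$ are $\alpha$ and some $\beta_j$, and $\beta_0,\dots,\beta_{d-2}$ are all the letters other than $\alpha$. Neither $\alpha$ nor $\beta_j$ loses along $\gamma_j$, so $\Phi_{\gamma_j}$ does not change $G_\alpha$ or $G_{\beta_j}$. Thus, on $Y_{\pi_0}$,
\[
\psi_j:=\psi_{\pi_j}\circ\Phi_{\gamma_j}=\frac{c_\alpha-c(W^{(j)})}{\bar z_\alpha(1-z_\alpha)(1-z_{\beta_j})\,(c_{\beta_j}-c_\alpha)},
\]
where $W^{(j)}$ is a word in the $G_\xi^{\pm1}$ that is a nontrivial rotation for almost every $\zeta$.

For almost every fixed $\zeta$, the numerator is a linear form in the centers $(c_\xi)_{\xi\in\mathcal A}$. It vanishes when all the centers coincide, because their common value is then fixed by $W^{(j)}$. It is therefore a linear combination of the differences $c_\xi-c_\alpha$, with coefficients depending only on $\zeta$. Taking the index $j$ for which $|c_{\beta_j}-c_\alpha|$ is largest, we conclude that
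\begin{equation}\label{eq:min}
\min_{0\le j\le d-2}|\psi_j(\zeta,f)|\le L(\zeta)\qquad\text{almost everywhere on }Y_{\pi_0},
\end{equation}
for some finite measurable function $L$ on $\T_{\pi_0}$.

The projection of $\nu^N_{\pi_0}$ to $\T_{\pi_0}$ does not depend on $N$. Hence there is $R$ such that $\nu^N_{\pi_0}(\{L\le R\})\ge\frac12$ for all $N$. By \eqref{eq:min},
\[
\frac12\le\sum_{j=0}^{d-2}\nu^N_{\pi_0}\big(\{|\psi_j|\le R\}\big)=\sum_{j=0}^{d-2}\big((\Phi_{\gamma_j})_*\nu^N_{\pi_0}\big)\big(\{|\psi_{\pi_j}|\le R\}\big).
\]
Since $(\Phi_{\gamma_j})_*\nu^N_{\pi_0}\sim\nu^N_{\pi_j}$, the right side tends to $0$ by \eqref{eq:escape}. This is a contradiction.
\end{proof}

\begin{rmk}
The tuples whose centers all coincide form the line spanned by $(1-z_\xi)_{\xi\in\mathcal A}$. This is the invariant section of the twisted cocycle found by Rajabzadeh and Safaee in \cite{RS25}.
\end{rmk}

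\section{An application in genus one}\label{sec:application}

The hypothesis $g>1$ was used only to ensure that $\dim\T_\pi\ge3$. Taking $\T_\pi=\T^d$, we obtain the following.

\begin{cor}
For every Rauzy class on $d\ge3$ letters, including those of genus one, $\ex$ is positive almost everywhere with respect to $\mu_Z\times m_{\T^d}$.
\end{cor}

The bound on the dimension cannot be lowered: in genus one, all exponents vanish for the measure carried by the two-dimensional tori $\T^2_\pi$ \cite{RS25}. The corollary shows that this vanishing, first announced in \cite{RS23}, does not extend to $\mu_Z\times m_{\T^d}$ when $d\ge3$.

\end{document}
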